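\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}

\title{Regularizations of Blanc's pseudo-automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the group generated by Blanc's involutions of $\p^n$, $n\geqslant 3$, associated with any number of points on any smooth cubic hypersurface. We prove that an element of this group is conjugate to an automorphism of a projective variety if and only if it has finite order. For $n=3$ this holds for all configurations of points in an explicit dense Zariski open set, and for $n\geqslant 4$ it holds for very general configurations. In particular, we confirm a conjecture of Kuznetsova. As a step in the proof we determine which elements of the group are primitive.
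\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Following \cite{Kuz26}, we call a birational automorphism $\varphi$ \emph{regularizable} if it is birationally conjugate to an automorphism of some variety, and \emph{projectively regularizable} if this variety can be chosen projective. Maps of finite order are projectively regularizable. We call $\varphi$ \emph{primitive} if it preserves no rational fibration whose base and fibers both have positive dimension. We write $\lambda_i(\varphi)$ for its dynamical degrees.

The following obstructions to regularization are the closest to our subject.
\begin{itemize}
\item On surfaces, projective regularizability is constrained by the growth of degrees and by the arithmetic of $\lambda_1(\varphi)$, see \cite{DF} and \cite{BC}.
\item In higher dimension one can restrict $\varphi$ to an invariant surface and apply these results, see \cite{BK} and \cite{BCK}.
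\item For a pseudo-automorphism of a threefold, that is, an isomorphism in codimension one, an obstruction can come from a curve of indeterminacy with infinite orbit, see \cite{Kuz22} and \cite{LU}.
\end{itemize}

Let $Q\subset\p^n$ be a smooth cubic hypersurface, $n\geqslant 3$. A point $p\in Q$ defines a birational involution of $\p^n$ which preserves a general line through $p$ and fixes the two other points of $Q$ on this line. Take distinct points $p_1,\dots,p_k\in Q$. Denote the corresponding involutions by $\sigma_1,\dots,\sigma_k$ and the group they generate by $G$. Blanc \cite{Bla13} proved that for general points $G$ is the free product of the groups $\langle\sigma_i\rangle$ and acts by pseudo-automorphisms on a blow-up of $\p^n$.

Kuznetsova \cite[Theorem 1.3]{Kuz22} treated the element $\sigma_3\circ\sigma_2\circ\sigma_1$ for three general points on a very general cubic surface. She proved, with the help of a computer calculation, that it is not projectively regularizable and preserves no fibration over a surface. In \cite[Theorem 4.1]{Kuz26} she showed that the same map is not regularizable. The paper \cite{Kuz22} conjectures that its theorem extends to compositions of any number $k\geqslant3$ of involutions with general centers, and it leaves open the case of fibrations over a curve. We settle both questions, and we treat all elements of $G$, all smooth cubics and all dimensions.

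Let $\Gamma_i\subset Q$ be the divisor cut out by the polar quadric of $p_i$. It consists of the points $x$ with $p_i\in T_xQ$, and it is singular at $p_i$. Let $Q'$ be the blow-up of $Q$ at $p_1,\dots,p_k$, and let $\Gamma_i'$ be the pullback of $\Gamma_i$ minus twice the exceptional divisor over $p_i$.

\begin{condition}\label{cond}
The points $p_1,\dots,p_k\in Q$ satisfy Condition \ref{cond} if
\begin{itemize}
\item[(1)] $p_j\notin\Gamma_i$ for all $i\ne j$;
\item[(2)] the divisors $\Gamma_i'$ are smooth, and their sum is a simple normal crossing divisor on $Q'$.
\end{itemize}
\end{condition}

On every smooth cubic this condition defines a dense Zariski open subset of $Q^k$ (Lemma \ref{lem_general}). For $n=3$ it is the transversality assumption of \cite[Section 4.1]{Kuz22} together with the smoothness of the curves which are blown up. Under this condition every $\varphi\in G$ is conjugate to a cyclically reduced word in the $\sigma_i$. We denote by $\kappa(\varphi)$ the number of distinct letters in this word. Thus $\varphi$ has infinite order if and only if $\kappa(\varphi)\geqslant2$.

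Our first result concerns arbitrary threefolds. If an automorphism $\psi$ of a smooth projective threefold satisfies $\lambda_1(\psi)=\lambda_2(\psi)=\lambda>1$, then by the Perron--Frobenius theorem there are non-zero nef classes $\theta_\pm$ with $\psi^*\theta_\pm=\lambda^{\pm1}\theta_\pm$.

\begin{theorem}\label{thm_three}
Let $\psi$ be an automorphism of a smooth projective threefold $Y$ with $\lambda_1(\psi)=\lambda_2(\psi)>1$. Assume that there are three distinct $\psi$-invariant prime divisors $S$ with $\theta_+\cdot\theta_-\cdot S>0$. Then $\psi$ has a non-constant invariant rational function.
\end{theorem}

To apply this theorem to $G$ we have to control invariant fibrations.

\begin{theorem}\label{thm_primitive}
Let $Q\subset\p^n$, $n\geqslant3$, be a smooth cubic and let $p_1,\dots,p_k\in Q$ satisfy Condition \textup{\ref{cond}}. An element $\varphi\in G$ is primitive if and only if $\kappa(\varphi)\geqslant n$.
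\end{theorem}

The proof excludes all invariant distributions. For another family of pseudo-automorphisms of threefolds, invariant foliations were excluded in \cite{BCK}. We can now state our main result.

\begin{theorem}\label{thm_main}
Let $Q\subset\p^n$, $n\geqslant3$, be a smooth cubic, let $p_1,\dots,p_k\in Q$ satisfy Condition \textup{\ref{cond}}, and let $\varphi\in G$ be an element of infinite order.
\begin{itemize}
\item[\textup{(1)}] If $n=3$, or if $\kappa(\varphi)\leqslant 3$, then $\varphi$ is not projectively regularizable.
\item[\textup{(2)}] If the points are very general on $Q$ and $\kappa(\varphi)\geqslant3$, then $\varphi$ is not regularizable.
\end{itemize}
In particular, if $n=3$ or if the points are very general, then an element of $G$ is projectively regularizable if and only if it has finite order.
\end{theorem}

Property (2) of Condition \ref{cond} cannot be omitted, see Section \ref{sect_example}. We do not know whether assertion (2) of the theorem holds for every configuration satisfying Condition \ref{cond}. We also do not know whether assertion (1) extends to all such configurations when $n\geqslant4$ and $\kappa(\varphi)\geqslant4$.

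Both assertions rest on one inequality, Lemma \ref{lem_convex}. It says that heights are convex along an orbit of $G$ as long as the orbit meets few points of the sets $\Gamma_i\cap\Gamma_j$. In dimension three, a projective regularization provides a height which is periodic along the orbit of the generic point. Convexity must then fail, and this produces the three divisors of Theorem \ref{thm_three}. For assertion (2) we use the tangent line and the strategy of \cite{Kuz22,Kuz26}. We control the orbit of this line by moving all the centers to a nodal plane section of $Q$, where convexity does hold. No computer calculation is needed.

Section \ref{sect_prelim} contains two lemmas on regularizations and the definition of heights. Theorem \ref{thm_three} is proved in Section \ref{sect_three}. In Section \ref{sect_Blanc} we describe the geometry of $G$ and prove Theorem \ref{thm_primitive}. Theorem \ref{thm_main} is proved in Section \ref{sect_main}. Section \ref{sect_example} gives a configuration for which the whole group $G$ is projectively regularizable.

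\section{Preliminaries}\label{sect_prelim}

\subsection{Regularizations}
By functorial resolution of singularities \cite[Chapter 3]{Kol}, a projective regularization can always be chosen smooth. The next lemma is the principle used in \cite{BK}.

\begin{lemma}\label{lem_divisor}
Let $\varphi$ be a projectively regularizable birational automorphism of a smooth variety, and let $S$ be a prime divisor which is its own proper transform under $\varphi$. Then $\varphi$ has a smooth projective regularization on which $S$ is a divisor. In particular, $\varphi|_S$ is projectively regularizable.
\end{lemma}
\begin{proof}
The center of the valuation $\ord_S$ on a projective regularization is invariant, so its blow-up is again a regularization. After finitely many such blow-ups the center is a divisor birational to $S$ by \cite[Lemma 2.45]{KM}. It remains to resolve the singularities functorially.
\end{proof}

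The following is a variant, valid in every dimension, of the argument in \cite[Theorem 4.1]{Kuz26}.

\begin{lemma}\label{lem_dense}
Let $\varphi$ be a birational automorphism of $\p^n$ and let $\eta_0,\eta_1,\dots$ be a Zariski dense sequence of scheme points such that $\varphi$ is regular at $\eta_m$ and $\varphi(\eta_m)=\eta_{m+1}$. Assume that no map $\varphi^{-m}$ with $m\geqslant1$ is regular at $\eta_0$. Then $\varphi$ is not regularizable.
\end{lemma}
\begin{proof}
Suppose that $\psi=\alpha\circ\varphi\circ\alpha^{-1}$ is an automorphism of $Y$, and let $U$ be a dense open set on which $\alpha$ is an open immersion. No $\eta_m$ is the generic point, so every tail of the sequence is dense. Fix $m$ with $\eta_m\in U$ and put $y=\alpha(\eta_m)$. We have $\psi^j(y)=\alpha(\eta_{m+j})$ whenever $\eta_{m+j}\in U$. Hence the forward orbit of $y$ is dense.

The closure $T$ of $\{\psi^{-j}(y)\mid j>m\}$ satisfies $\psi^{-1}(T)\subset T$. Since $Y$ is noetherian, $\psi(T)=T$, and so $T=Y$. Choose $j>m$ with $\psi^{-j}(y)\in\alpha(U)$. Then $\varphi^{m-j}=\alpha^{-1}\circ\psi^{-j}\circ\alpha\circ\varphi^m$ is regular at $\eta_0$, a contradiction.
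\end{proof}

\subsection{Heights}\label{subsect_heights}
Let $K\supset\CC$ be a field with a family of discrete absolute values $|\cdot|_v$ which are trivial on $\CC$. Assume the \emph{product formula}: for every $u\in K^*$ almost all $|u|_v$ equal $1$ and $\prod_v|u|_v=1$. For a non-zero vector $x\in K^{n+1}$ let $\|x\|_v$ be the maximum of the absolute values of its coordinates, and put
\[
h(x)=\sum_v\log\|x\|_v\geqslant0 .
\]
This number depends only on the point of $\p^n(K)$ defined by $x$. The norms are invariant under $\mathrm{GL}_{n+1}(\CC)$. We say that $x$ \emph{reduces} to a point $p\in\p^n(\CC)$ at $v$ if some multiple of $x$ has the form $p+x'$ with $\|x'\|_v<1$. We say that $x$ \emph{meets} $p$ if this happens for some $v$.

\section{Proof of Theorem \ref{thm_three}}\label{sect_three}

We use a Casorati determinant, as in the difference analogue of Cartan's theorem \cite{HKT}, and bases adapted to orders of vanishing, as in \cite{CZ}.

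\begin{lemma}\label{lem_gamma}
Let $\psi$ be an automorphism of a smooth projective threefold with $\lambda_1(\psi)=\lambda_2(\psi)=\lambda>1$. Then $\theta_+^2=\theta_-^2=0$. The class $\gamma=\theta_+\cdot\theta_-$ is $\psi$-invariant, non-negative on effective divisors and positive on ample ones.
\end{lemma}
\begin{proof}
The spectral radius of $(\psi^{\pm1})^*$ on numerical classes of codimension two is $\lambda$, while $\theta_\pm^2$ is multiplied by $\lambda^2$. So $\theta_\pm^2=0$. The nef classes $\theta_\pm$ are not proportional, so $\gamma\cdot A>0$ for ample $A$ by the Hodge index theorem. The other assertions are clear.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm_three}}]
Let $S_1,S_2,S_3$ be the three divisors, and suppose that the fixed field of $\psi^*$ in $\CC(Y)$ is $\CC$. Choose a very ample divisor $A$ such that all $A+S_j$ are very ample. Put $t_j=(A\cdot\gamma)/(S_j\cdot\gamma)$ and fix an integer $T\geqslant\max t_j$.

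Let $L$ be an ample $\mathbb Q$-divisor, let $r$ be large and divisible, and let $s_1,\dots,s_N$ be a basis of $V=H^0(Y,rL)$. Consider
\[
W=\det\big((\psi^m)^*s_i\big)_{0\leqslant m<N,\ 1\leqslant i\leqslant N}\ \in\ H^0\Big(Y,\ \sum_{m=0}^{N-1}(\psi^m)^*(rL)\Big).
\]
This section is non-zero. Otherwise the iterates of the vector $(s_i/s_1)_i$ would span a proper $\psi^*$-stable subspace of $\CC(Y)^N$. The reduced echelon basis of this subspace is fixed by $\psi^*$, so it is defined over $\CC$. This gives a linear relation between the $s_i$ over $\CC$, which is absurd. Since $\gamma$ is invariant, we have $\operatorname{div}(W)\cdot\gamma=Nr\,L\cdot\gamma$.

Fix $j$ and put $V_a=H^0(Y,rL-aS_j)$. For $0\leqslant a\leqslant Tr$ we have
\[
\dim V_a/V_{a+1}\leqslant h^0(S_j,rL-aS_j)\leqslant h^0\big(S_j,r(L+TA)\big)=:N_j .
\]
A change of basis multiplies $W$ by a constant. Choose a basis adapted to the filtration $V_a$. As $S_j$ is invariant, we get
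\[
\ord_{S_j}W\geqslant\sum_i\ord_{S_j}s_i=\sum_{a\geqslant1}\dim V_a\geqslant\sum_{1\leqslant a\leqslant t_jr}(N-aN_j).
\]
Now $N\sim r^3L^3/6$ and $N_j\sim r^2(L+TA)^2\cdot S_j/2$. Since $\gamma$ is non-negative on effective divisors, in the limit $r\to\infty$ we obtain
\begin{equation}\label{eq_cas}
L\cdot\gamma\geqslant\sum_{j=1}^3\left(t_j-\frac{t_j^2}{2}\cdot\frac{3(L+TA)^2\cdot S_j}{L^3}\right)S_j\cdot\gamma .
\end{equation}
By continuity this holds for ample real classes. Take $L=A+M(\theta_++\theta_-)$ with $M\to\infty$. By Lemma \ref{lem_gamma},
\[
L\cdot\gamma=A\cdot\gamma,\qquad L^3=6M^2A\cdot\gamma+O(M),\qquad (L+TA)^2\cdot S_j=2M^2S_j\cdot\gamma+O(M).
\]
So \eqref{eq_cas} tends to $A\cdot\gamma\geqslant\frac32A\cdot\gamma$, a contradiction.
\end{proof}

\section{Blanc's pseudo-automorphisms}\label{sect_Blanc}

\subsection{Construction}
Let $f$ be the equation of $Q$, and fix vectors in $\CC^{n+1}$ representing the points $p_i$. Denote by $\partial_i$ the derivative in the direction $p_i$ and put
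\[
u_i=\partial_if,\qquad f_{ij}=\partial_i\partial_jf,\qquad \Delta_i=u_i^2-2ff_{ii}.
\]
Then $\Gamma_i=\{f=u_i=0\}$ and $f(x+tp_i)=f(x)+tu_i(x)+\frac12t^2f_{ii}(x)$. It follows that
\begin{equation}\label{eq_sigma}
\sigma_i(x)=x-\frac{2f(x)}{u_i(x)}\,p_i,\qquad f\circ\sigma_i=-\frac{f\Delta_i}{u_i^2},\qquad u_i\circ\sigma_i=\frac{\Delta_i}{u_i},\qquad \Delta_i\circ\sigma_i=\Delta_i .
\end{equation}
In particular, $\sigma_i$ is an automorphism of the open set $U_i=\{fu_i\Delta_i\neq0\}\subset\p^n$.

\begin{lemma}\label{lem_general}
For every smooth cubic $Q$, Condition \textup{\ref{cond}} defines a dense Zariski open subset of $Q^k$.
\end{lemma}
\begin{proof}
The condition is open. Assume that it holds for $p_1,\dots,p_{k-1}$, and add a general point $p$. Property (1) is clear. The Gauss map of $Q$ is finite and birational onto its image. Hence $T_xQ=T_pQ$ only for $x=p$, and the second fundamental form at $p$ is non-degenerate. This form defines the tangent cone of the new divisor $\Gamma_k$ at $p$, so $\Gamma_k'$ is smooth over $p$.

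Let $W$ be $Q$ or an intersection of some of the previous $\Gamma_i$, with the previous points removed. The divisor $\{(x,p)\mid p\in T_xQ\}$ in $W\times Q$ is smooth wherever $T_xQ\ne T_pQ$. By generic smoothness $\Gamma_k\cap W$ is a smooth divisor in $W$ away from $p$.
\end{proof}

For the rest of this section we assume Condition \ref{cond}. It passes to subsets of the configuration, so when we study an element $\varphi$ we may assume that it is cyclically reduced and that $\kappa(\varphi)=k$.

\begin{lemma}\label{lem_basic}
The following assertions hold.
\begin{itemize}
\item[\textup{(1)}] Each $\Gamma_i$ is reduced and irreducible. If $n=3$, then no line of $Q$ passes through $p_i$.
\item[\textup{(2)}] Any $r$ of the points, $2\leqslant r\leqslant n$, span a subspace of dimension $r-1$ transversal to $Q$.
\item[\textup{(3)}] If $k=2$ or $3$ and $R\cong\p^3$ is a general subspace containing the points, then $Q\cap R$ is smooth and the points satisfy Condition \textup{\ref{cond}} on it.
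\end{itemize}
\end{lemma}
\begin{proof}
(1) The class of $\Gamma_i'$ is the pullback of $\OO(2)$ under the projection $Q'\to\p^{n-1}$ from $p_i$. It is nef and big, so the smooth divisor $\Gamma_i'$ is connected. A line of $Q$ through $p_i$ lies in $\Gamma_i$, which has degree $6$.

(2) If $p_r$ is a linear combination of $p_1,\dots,p_{r-1}$, then $\Gamma_r$ contains the non-empty set $\Gamma_1\cap\dots\cap\Gamma_{r-1}$. This contradicts Condition \ref{cond}. If the span is tangent to $Q$ at $x=\sum y_ip_i$, then $x\in\Gamma_1\cap\dots\cap\Gamma_r$. Euler's formula gives $\sum y_i\,d_xu_i=2d_xf$, which again contradicts Condition \ref{cond}.

(3) The hyperplanes through the points define a linear system on $Q'$. By (2) its base scheme is a reduced point if $k=2$, and the proper transform of a smooth plane cubic if $k=3$. Away from it we apply Bertini's theorem. In the first case the $\Gamma_i'$ avoid the base point. In the second case they cut out the ramification divisors of the projections of the plane cubic from the $p_i$. These divisors are reduced and pairwise disjoint, which gives the assertion along the base curve.
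\end{proof}

Let $X$ be obtained from $\p^n$ by blowing up the points $p_i$ and then, one after another, the proper transforms of the $\Gamma_i$. It is a smooth variety. The group $\Pic(X)$ has a basis consisting of the hyperplane class $H$ and the exceptional classes $E_i$ over $p_i$ and $F_i$ over $\Gamma_i$. For $D=dH-\sum b_iE_i-\sum c_iF_i$ we put
\[
\deg D=d,\qquad \rho_i(D)=d-b_i-2c_i .
\]
We also put $\nu_i=2H-2E_i-F_i$.

\begin{theorem}[{\cite[Theorem 1.2 and Section 2]{Bla13}}]\label{thm_Blanc}
The group $G$ is the free product of the groups $\langle\sigma_i\rangle$ and acts on $X$ by pseudo-automorphisms. We have
\begin{equation}\label{eq_action}
\sigma_i^*D=D+\rho_i(D)\,\nu_i .
\end{equation}
If $\kappa(\varphi)\geqslant3$, then $\lambda_1(\varphi)>1$.
\end{theorem}

\subsection{Action of $G$ on divisor classes}
On the span of the $\nu_i$ the group $G$ preserves the symmetric form with $(\nu_i,\nu_i)=-1$ and $(\nu_i,\nu_j)=1$ for $i\ne j$. This form is non-degenerate for $k\geqslant3$. On the quotient by this span $G$ acts trivially. Hence
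\begin{equation}\label{eq_lambda}
\lambda_1(\varphi)=\lambda_1(\varphi^{-1})=\lambda_{n-1}(\varphi).
\end{equation}

We say that a class has \emph{type $i$} if it equals $\varepsilon H+\sum\alpha_j\nu_j$ with $\varepsilon\geqslant0$ and $\alpha_i>\alpha_j\geqslant0$ for all $j\ne i$. The classes $\nu_i$ and $\sigma_i^*H$ have type $i$. The following observation is taken from \cite[Proposition 2.3]{Bla13}.

\begin{lemma}\label{lem_type}
If $D$ has type $i$ and $j\neq i$, then $\sigma_j^*D$ has type $j$.
\end{lemma}
\begin{proof}
Only $\alpha_j$ changes, and it becomes $\varepsilon-\alpha_j+2\sum_{l\ne j}\alpha_l>\alpha_i$.
\end{proof}

The next lemma is the usual argument on stabilizers in the Tits cone of a Coxeter group.

\begin{lemma}\label{lem_invariant}
Let $\kappa(\varphi)=k\geqslant2$, and let $D\in\Pic(X)$ satisfy $\varphi^*D=D$. If the numbers $\deg w^*D$, $w\in G$, are bounded below, then $D$ is $G$-invariant, that is, $\rho_i(D)=0$ for all $i$.
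\end{lemma}
\begin{proof}
Let $D'$ be a class of minimal degree in the orbit of $D$. By \eqref{eq_action} all $\rho_i(D')$ are non-negative. The class $D'$ is fixed by a conjugate $\sigma_{i_r}\circ\dots\circ\sigma_{i_1}$ of $\varphi$, written as a reduced word, and every letter occurs in this word. By \eqref{eq_action},
\[
0=\sigma_{i_1}^*\cdots\sigma_{i_r}^*D'-D'=\sum_{t=1}^r\rho_{i_t}(D')\,\sigma_{i_1}^*\cdots\sigma_{i_{t-1}}^*\nu_{i_t}.
\]
The classes $\sigma_{i_1}^*\cdots\sigma_{i_{t-1}}^*\nu_{i_t}$ have positive degree by Lemma \ref{lem_type}. So all $\rho_i(D')$ vanish, and $D=D'$.
\end{proof}

\subsection{An elliptic fibration}
Any two centers define a fibration by curves of genus one. We state its properties for $p_1$ and $p_2$.

\begin{lemma}\label{lem_elliptic}
There exist an open set $B\subset\A^{n-1}$, a non-empty divisor $B_0=\{\tau=0\}\subset B$, where $\tau$ is a coordinate, a smooth projective family $\pi\colon\cS\to B$ of curves of genus one, and a birational map $\p^n\dashrightarrow\cS$ with the following properties.
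\begin{itemize}
\item[\textup{(1)}] The proper transform of $Q$ is $\pi^{-1}(B_0)$. For $l\geqslant3$ the map $\p^n\dashrightarrow\cS$ is a local isomorphism at a general point of $\Gamma_l$, and $\Gamma_l$ dominates $B_0$.
\item[\textup{(2)}] The map $\cS\dashrightarrow X$ is a local isomorphism along a general fiber $C$, and $D\cdot C=0$ for every $G$-invariant class $D$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose affine coordinates $(y_1,y_2,z)$, $z\in\A^{n-2}$, in which $p_1,p_2$ lie at infinity and $\partial_i=\partial/\partial y_i$ for $i=1,2$. The polynomial $f$ has degree two in each of $y_1,y_2$. The polynomial $g=u_1u_2-ff_{12}$ has degree at most two in each of them, because the terms with $y_i^3$ cancel. Consider the family of curves of bidegree $(2,2)$
\[
\{f=\tau g\}\subset\p^1\times\p^1\times\A^{n-1}_{z,\tau}.
\]
For general $z$ the fiber $C_0$ over $(z,0)$ is isomorphic to a plane section of $Q$, which is smooth by Lemma \ref{lem_basic}(2). Let $\cS\to B$ be the part of the family with smooth fibers. The formula $\tau=f/g$ defines the birational map.

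Let $l\geqslant 3$. The quadric $u_l$ has six zeros on the plane cubic $C_0$. On the line $p_1p_2$ it can vanish only at the third point of $C_0$. Such a zero is simple, since $\Gamma_l$ is smooth there and the tangent line of $C_0$ is a general tangent line of $Q$. Thus $\Gamma_l$ meets the affine part of $C_0$ for general $z$. At a general point of $\Gamma_l$ we have $g=u_1u_2\ne0$. This proves (1).

On $C_0$ the polynomial $g$ vanishes at the ramification points of the projections from $p_1$ and $p_2$. For general $z$ these are eight distinct affine points, four on $\Gamma_1$ and four on $\Gamma_2$, and each lies on only one $\Gamma_i$. Here we use that $p_1,p_2$ are not flexes of $C_0$, as $\Gamma_i$ has multiplicity exactly two at $p_i$. So these points are all the base points of the pencil $f=\tau g$, and they are simple. Hence a general fiber $C$ maps to a plane quartic with double points at $p_1,p_2$, which meets $Q$ elsewhere only at these eight points, transversally. Its proper transform in $X$ therefore satisfies
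\[
D\cdot C=4d-2b_1-2b_2-4c_1-4c_2=2\rho_1(D)+2\rho_2(D).
\]
The map $\cS\dashrightarrow X$ is regular along $C$, since its indeterminacy locus has codimension at least two. The class $K_X$ is $G$-invariant, so $K_X\cdot C=0=K_{\cS}\cdot C$. Thus the ramification divisor does not meet $C$, and (2) follows.
\end{proof}

\begin{corollary}\label{cor_periodic}
Let $\kappa(\varphi)=k\geqslant3$. A $\varphi$-periodic irreducible hypersurface $S\ne Q$ in $\p^n$ is a cone whose vertex contains all the points $p_i$.
\end{corollary}
\begin{proof}
Let $D$ be the class of the proper transform of $S$ in $X$. It is $G$-invariant by Lemma \ref{lem_invariant}, applied to a power of $\varphi$. By Lemma \ref{lem_elliptic}(2) the hypersurface $S$ does not dominate $B$. If it contained $\Gamma_3$, it would be $Q$ by Lemma \ref{lem_elliptic}(1). So $c_3=0$, and by symmetry all $c_i$ vanish. Then $b_i=d$ for all $i$.
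\end{proof}

\subsection{Proof of Theorem \ref{thm_primitive}}
We assume that $\kappa(\varphi)=k$. If $k<n$, then $\varphi$ preserves each member of a pencil of hyperplanes through the centers, so it is not primitive.

Let $k\geqslant n$ and suppose that $\varphi$ is not primitive. The tangent spaces to the fibers define a $\varphi$-invariant saturated subsheaf $\F\subset T_X$ of rank $r$, where $0<r<n$. We use the same letter for the corresponding saturated subsheaves on other models. Put
\[
D=c_1(\F)=dH-\sum b_iE_i-\sum c_iF_i .
\]
Each class $w^*D$ is the determinant of a subsheaf of $T_X$ of rank $r$. Restricting to a general line we get $\deg w^*D\leqslant r+1$. By Lemma \ref{lem_invariant} applied to $-D$, the class $D$ is $G$-invariant.

\medskip
\emph{Step 1. On $\p^n$ the sheaf $\F$ is a subbundle at a general point of each $\Gamma_l$. If it is tangent to $\Gamma_l$ there, then it is tangent to $Q$.}

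By symmetry we may take $l=3$ and use Lemma \ref{lem_elliptic}. On any fiber of $\pi$ the bundles $T_\cS$ and $\bigwedge^rT_\cS$ are iterated extensions of trivial line bundles, so they have no subsheaves of positive degree. The line bundle $\det\F$ has degree zero on a general fiber, hence on every fiber. Let $C_0$ be a general fiber over $B_0$. The map $\det\F\to\bigwedge^rT_\cS$ is not identically zero on $C_0$, so it has no zeros on $C_0$. Thus $\F$ is a subbundle along $C_0$, which gives the first claim.

If $\F$ is tangent to $\Gamma_3$, then $d\tau\colon\F|_{C_0}\to\OO_{C_0}$ vanishes at a point. It must then vanish identically, since otherwise its kernel has positive degree. This gives the second claim.

\medskip
\emph{Step 2. All $c_i$ vanish and $\F$ is tangent to $Q$.}

Near a general point write $\Gamma_i=\{y=y'=0\}$. In the chart $y'=yt$ of the blow-up, the fields $\partial_y$, $\partial_{y'}$ and $\partial_y\wedge\partial_{y'}$ become
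\[
\partial_y-ty^{-1}\partial_t,\qquad y^{-1}\partial_t,\qquad y^{-1}\partial_y\wedge\partial_t .
\]
So a local generator of $\det\F$ is regular and non-zero along $F_i$ if $\F$ is tangent to $\Gamma_i$, and it has a simple pole otherwise. We get $c_i=0$ in the first case and $c_i=1$ in the second.

Let $\ell_i\subset X$ be the proper transform of a general line through $p_i$. Its normal bundle is trivial and $D\cdot\ell_i=d-b_i=2c_i$. Hence, if $c_i=1$, then $\F$ contains the directions of the lines through $p_i$. Such a line is transversal to $Q$ at a general point of $\Gamma_j$ for $j\ne i$. So all $c_j$ equal $1$, and $\F$ contains the directions towards all the centers. By Lemma \ref{lem_basic}(2) we get $r=n$, which is false. Thus all $c_i$ vanish, and Step 1 applies.

\medskip
\emph{Step 3. Construction of a vector field.}

Choose affine coordinates $y_1,\dots,y_n$ in which $p_1,\dots,p_n$ lie at infinity and $\partial_i=\partial/\partial y_i$. Let $\xi=\sum_{|I|=r}\xi_I\partial_I$ be a generator of $\det\F$ on $\A^n$, where $\partial_I=\bigwedge_{i\in I}\partial_i$. It has no zeros on the affine part of $\ell_i$, and $D\cdot\ell_i=0$. So it is regular on the whole of $\ell_i$. Since
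\[
T_X|_{\ell_i}=T_{\ell_i}\oplus\bigoplus_{j\ne i}\OO\cdot\partial_j,
\]
the polynomial $\xi_I$ does not depend on $y_i$ if $i\notin I$, and it has degree at most two in $y_i$ if $i\in I$.

Contract $\xi$ with the forms $dy_j$, $j\in J$, for a suitable set $J$ of $r-1$ indices. We obtain a non-zero section of $\F$ of the form
\[
\zeta=\sum_{i\notin J}(\alpha_iy_i^2+\beta_iy_i+\varepsilon_i)\,\partial_i ,
\]
where $\alpha_i,\beta_i,\varepsilon_i$ are polynomials in the variables $y_j$, $j\in J$. By Step 2, $f$ divides $\zeta f$.

\medskip
\emph{Step 4. Such a field does not exist.}

Fix general values of the $y_j$, $j\in J$. We get an affine space $\A^m$ with $m=n-r+1\geqslant2$, in which $f$ defines a smooth hypersurface. The field $\zeta$ extends to $(\p^1)^m$ and is tangent to the closure of this hypersurface. If $m=2$, the closure is a curve of genus one. A connected linear group acts trivially on such a curve, and the curve dominates both factors, so $\zeta=0$. Thus $m\geqslant3$.

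By Condition \ref{cond}(1), the cubic part of $f$ restricts to the $(y_i,y_j)$-plane as $y_iy_j(ey_i+e'y_j)$ with $ee'\ne0$. The part of $\zeta$ of highest degree is tangent to the line $ey_i+e'y_j=0$ in this plane. Hence either all $\alpha_i$ are non-zero, or all $\alpha_i$ vanish and all $\beta_i$ are equal.

In the first case the flow of $\zeta$ moves the point $(\infty,\dots,\infty)$ into $\A^m$. This is impossible, since the closure has multiplicity $2m-3>1$ at that point. In the second case, if the $\beta_i$ are non-zero, the flow consists of homotheties. Then the hypersurface is a cubic cone, which is also impossible.

Therefore $\zeta=\sum_{i\notin J}\varepsilon_i\partial_i$ and $\zeta f=0$. We homogenize this identity and regard $\zeta$ as a vector field on $\CC^{n+1}$. For any constant vector field $\partial$, the bracket $[\partial,\zeta]=\sum(\partial\varepsilon_i)\partial_i$ commutes with $\zeta$. So
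\[
\zeta^2(\partial f)=-\zeta[\partial,\zeta]f=-[\partial,\zeta]\zeta f=0 .
\]
The left-hand side equals $2(\partial f)\big(\sum\varepsilon_ip_i\big)$. Thus all partial derivatives of $f$ vanish at a non-zero vector, which contradicts the smoothness of $Q$. \qed

\section{Proof of Theorem \ref{thm_main}}\label{sect_main}

We assume that $\varphi=\sigma_{i_N}\circ\dots\circ\sigma_{i_1}$ is cyclically reduced and that $\kappa(\varphi)=k$. We extend the sequence $i_t$ periodically to all $t\in\mathbb Z$. If $k\geqslant3$, then some three consecutive letters are distinct. After a cyclic shift we assume in this case that
\begin{equation}\label{eq_distinct}
i_0,\ i_1,\ i_2\ \text{ are distinct.}
\end{equation}

If $k\leqslant3$, a general subspace $R\cong\p^3$ through the centers is invariant. Its proper transform in a projective regularization of $\varphi$ is a projective regularization of $\varphi|_R$. So by Lemma \ref{lem_basic}(3) it suffices to prove assertion (1) for $n=3$.

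\subsection{Composition of two involutions}

\begin{lemma}\label{lem_two}
If $n=3$ and Condition \textup{\ref{cond}} holds, then $\varphi=(\sigma_2\circ\sigma_1)^m$ is not projectively regularizable for any $m\geqslant1$.
\end{lemma}
\begin{proof}
Take $q\in\Gamma_1\cap\Gamma_2$. The plane $P=T_qQ$ contains $p_1,p_2$ and is invariant. As $\Gamma_1$ and $\Gamma_2$ are transversal, $Q\cap P$ has an ordinary node at $q$. Choose affine coordinates on $P$ centered at $q$ such that the quadratic part of $f$ is $y_1y_2$ and $p_i$ lies at infinity in the direction $(1,t_i)$. This is possible, with $t_1\ne t_2$ and $t_1t_2\ne0$, by Lemma \ref{lem_basic}. In the chart $(y_1,y_2)=(y,yt)$ of the blow-up of $q$, formula \eqref{eq_sigma} gives
\[
\sigma_i(y,t)=\Big(\frac{t_i-t}{t_i+t}\,y+O(y^2),\ -t+O(y)\Big).
\]
So $\varphi$ fixes a general point of the exceptional curve $e$, and its Jacobian determinant along $e$ is the non-constant function
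\[
\left(\frac{(t_1-t)(t_2+t)}{(t_1+t)(t_2-t)}\right)^m .
\]
Suppose that $\varphi$ is projectively regularizable. Applying Lemma \ref{lem_divisor} twice, we get a smooth projective regularization of $\varphi|_P$ on which $e$ is a curve of fixed points. The Jacobian determinant is a regular function on this complete curve, so it is constant. This is a contradiction.
\end{proof}

\subsection{Convexity of heights}
In this subsection $f$ is any cubic form on $\CC^{n+1}$, $n\geqslant2$, and $p_i,p_j$ are two of its zeros such that
\begin{equation}\label{eq_hyp}
u_i(p_j)\,u_j(p_i)\ne0,\qquad \Sigma=\{f=u_i=u_j=0\}\subset\p^n\ \text{ is finite and reduced.}
\end{equation}
Let $K$ be a field as in Section \ref{subsect_heights}, and let $x\in K^{n+1}$ satisfy $(fu_iu_j)(x)\neq0$. Denote by $\Sigma(x)$ the set of points of $\Sigma$ met by $x$. Let $\mathcal L(x)$ be the space of pairs $(\varepsilon,l)$, where $\varepsilon\in\CC$ and $l$ is a linear form on $\CC^{n+1}$, such that
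\[
l(p_i)=2\varepsilon u_j(p_i),\qquad l(p_j)=2\varepsilon u_i(p_j),\qquad l|_{\Sigma(x)}=0 .
\]
We have $\dim\mathcal L(x)\geqslant n-|\Sigma(x)|$. To each pair we attach the function $s=\varepsilon u_iu_j/f-l$, which is homogeneous of degree one.

\begin{lemma}\label{lem_convex}
Let $s_0,\dots,s_m$ be functions attached to elements of $\mathcal L(x)$, not all vanishing at $x$. Then
\[
h(\sigma_i(x))+h(\sigma_j(x))-2h(x)\ \geqslant\ h\big(s_0(x),\dots,s_m(x)\big)\ \geqslant\ 0 .
\]
\end{lemma}
\begin{proof}
All forms below are evaluated at $x$, and $\sigma_i(x)$ is the vector \eqref{eq_sigma}. By the product formula the left-hand side equals $\sum_v\log\Phi_v$, where
\[
\Phi_v=\Big|\frac{u_iu_j}{f}\Big|_v\,\frac{\|\sigma_i(x)\|_v\,\|\sigma_j(x)\|_v}{\|x\|_v^2}.
\]
So it is enough to prove that $|s(x)|_v\leqslant\Phi_v$ for each $v$ and each $s$. Both sides are homogeneous of degree one. We assume that $\|x\|_v=1$ and drop the index $v$.

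Suppose that $x$ reduces neither to $p_i$ nor to $p_j$. Then $\|\sigma_i(x)\|=\max(1,|f/u_i|)$, and similarly for $j$. Therefore
\[
\Phi=\max\big(|u_iu_j/f|,\ |u_i|,\ |u_j|,\ |f|\big),
\]
and it suffices to check that $|l(x)|\leqslant\max(|u_i|,|u_j|,|f|)$. This is clear if the maximum is $1$. Otherwise $x$ reduces to a point $q\in\Sigma(x)$. The inequality then holds because $l(q)=0$ and $u_i,u_j,f$ generate the maximal ideal of $q$.

Now suppose that $x$ reduces to $p_i$; the case of $p_j$ is symmetric. We may write $x=p_i+x'$, where $x'$ lies in a fixed complement to $p_i$ and $\|x'\|<1$. Then $|u_j|=1>|f|$, so $\|\sigma_j(x)\|=1$. Putting $\omega=u_i/f$ we get
\[
\Phi=\|\omega x-2p_i\|=\max\big(|\omega-2|,\ |\omega|\,\|x'\|\big)\geqslant\max\big(|\omega-2|,\ \|x'\|\big),
\]
since $|\omega-2|=1$ when $|\omega|<1$. Finally, $s(x)=\varepsilon u_j(\omega-2)+(2\varepsilon u_j-l)$, and the last term is a polynomial in $x'$ without constant term. Hence $|s(x)|\leqslant\Phi$.
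\end{proof}

\subsection{Dimension three}

\begin{proof}[Proof of Theorem \textup{\ref{thm_main}(1)}]
By the reduction above and Lemma \ref{lem_two} we may assume that $n=3$ and $k\geqslant3$. Suppose that $\varphi$ is conjugate to an automorphism $\psi$ of a smooth projective threefold $Y$. By Theorem \ref{thm_Blanc} and \eqref{eq_lambda} we have $\lambda_1(\psi)=\lambda_2(\psi)>1$. By Theorem \ref{thm_primitive} all positive powers of $\psi$ are primitive.

Let $\gamma$ be the class from Lemma \ref{lem_gamma}. For each prime divisor $S\subset Y$ with $S\cdot\gamma>0$ we define an absolute value on $K=\CC(Y)$ by
\[
\log|u|_S=-(S\cdot\gamma)\ord_S(u).
\]
The product formula holds, and the height is $\psi^*$-invariant. The functions $u$ with $h(1,u)=0$ form a $\psi^*$-invariant subfield which is algebraically closed in $K$. It is not $K$, as $\gamma\ne0$. By primitivity,
\begin{equation}\label{eq_positive}
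h(1,u)>0\quad\text{for every non-constant }u\in K .
\end{equation}

Call a prime divisor $S\subset Y$ \emph{special} if $S\cdot\gamma>0$ and $S$ is contracted by $Y\dashrightarrow X$. There are finitely many special divisors. They are permuted by $\psi$, because $\varphi$ is a pseudo-automorphism of $X$. By Theorem \ref{thm_three}, applied to a power of $\psi$, there are at most two of them.

Let $x_0\in\p^3(K)$ be the generic point of $\p^3$, and define $x_t$ for all $t$ by $x_t=\sigma_{i_t}(x_{t-1})$. Then $x_{t+N}=\psi^*x_t$, so the sequence $h(x_t)$ is periodic. By Condition \ref{cond} every pair $(i_t,i_{t+1})$ satisfies \eqref{eq_hyp}. Let $\Sigma_t$ be the set of points of $\Gamma_{i_t}\cap\Gamma_{i_{t+1}}$ met by $x_t$. No divisor of $X$ is mapped to such a point by $X\to\p^3$, and $G$ permutes the prime divisors of $X$. Hence $x_t$ can reduce to such a point only at a special divisor. Thus $|\Sigma_t|\leqslant2$ and $\mathcal L(x_t)\ne0$. A non-zero pair $(\varepsilon,l)$ gives a non-zero function, which does not vanish at the generic point $x_t$. So Lemma \ref{lem_convex} yields
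\begin{equation}\label{eq_second}
h(x_{t-1})+h(x_{t+1})-2h(x_t)\geqslant0\quad\text{for all }t .
\end{equation}
If $|\Sigma_t|\leqslant1$, then $\dim\mathcal L(x_t)\geqslant2$, and \eqref{eq_second} is strict by \eqref{eq_positive}. A periodic convex sequence is constant. Therefore $|\Sigma_t|=2$ for all $t$.

It follows that at one and the same special divisor $x_0$ reduces to a point $q\in\Gamma_{i_0}\cap\Gamma_{i_1}$ and $x_1$ reduces to a point $q'\in\Gamma_{i_1}\cap\Gamma_{i_2}$. By \eqref{eq_distinct} and Condition \ref{cond} we have $q\ne q'$. The points $x_0$ and $x_1$ have the same projection from $p_{i_1}$, so $q$, $q'$ and $p_{i_1}$ are collinear. Their line is tangent to $Q$ at both $q$ and $q'$, so it lies in $Q$. This contradicts Lemma \ref{lem_basic}(1).
\end{proof}

\subsection{Very general points}
Let $n\geqslant3$ and $k\geqslant3$. Put $a=i_0$ and $b=i_{-1}$. We say that a point $x_0$ is \emph{good} if the points $x_t=\sigma_{i_t}(x_{t-1})$ satisfy $x_{t-1}\in U_{i_t}$ for all $t\geqslant1$. We first consider a degenerate configuration.

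\begin{lemma}\label{lem_plane}
Let $\{f=0\}\subset\p^2$ be an irreducible cubic with a node $q$, and let $p_1,\dots,p_k$ be general points on it. Then the generic point of the line $qp_a$ is good.
\end{lemma}
\begin{proof}
All numbers $f_{ij}(q)$ are non-zero, and every pair of centers satisfies \eqref{eq_hyp} with $\Sigma=\{q\}$. Take $K=\CC(y)$ with its usual absolute values, and put $x_0=q+yp_a$. We prove by induction on $t\geqslant1$ that
\[
x_{t-1}\in U_{i_t},\qquad h(x_t)>h(x_{t-1}),\qquad x_t\ \text{ meets }\ p_{i_0},\dots,p_{i_t}.
\]
Note that $u_j$ and $\Delta_j$ do not vanish at $p_l$ for $l\ne j$. So they do not vanish at any point which meets $p_l$.

We have $f(x_0)=\frac12y^2f_{aa}(q)\ne0$, and $x_0$ meets $p_a$. Hence $x_0\in U_j$ for $j=i_1$, and
\[
x_1=q+yp_a-\frac{yf_{aa}(q)}{f_{aj}(q)+yu_j(p_a)}\,p_j .
\]
This point has height $2>1=h(x_0)$, and it meets $p_a$ and $p_j$.

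Assume the statement for $t$, and put $i=i_t$ and $j=i_{t+1}$. We have $f(x_t)\ne0$, since $x_t\in U_i$. By \eqref{eq_distinct} the point $x_t$ meets some $p_l$ with $l\ne i,j$. So $x_t\in U_j$. Take a non-zero pair as in the definition of $\mathcal L(x_t)$ whose linear form vanishes at $q$. Its first entry $\varepsilon$ is non-zero, since $p_i,p_j,q$ are not collinear. At a place where $x_t$ reduces to $p_l$ we have $|u_iu_j/f|>\|x_t\|$, so the attached function does not vanish at $x_t$. Lemma \ref{lem_convex} gives
\[
h(x_{t+1})-h(x_t)\geqslant h(x_t)-h(x_{t-1})>0 .
\]
The involution $\sigma_j$ is regular at each center other than $p_j$ and fixes it. So $x_{t+1}$ meets all such centers met by $x_t$. It also meets $p_j$: otherwise its height would equal the height of its projection from $p_j$, which is at most $h(x_t)$.
\end{proof}

\begin{lemma}\label{lem_cone}
Let $p_1,\dots,p_k\in Q$ be very general. Let $Z$ be the cone with vertex $p_a$ over a component of $\Gamma_a\cap\Gamma_b$. Then $\dim Z=n-2$, the generic point of $Z$ is good, and no map $\varphi^{-m}$ with $m\geqslant1$ is regular at this point.
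\end{lemma}
\begin{proof}
Consider the set
\[
\M=\{(q,p_1,\dots,p_k)\in Q^{k+1}\mid p_a,p_b\in T_qQ\}.
\]
It is defined by two equations, all its fibers over $q$ have codimension two in $Q^k$, and a general fiber is irreducible. So $\M$ is irreducible. For each $t$, the requirement that $q\ne p_a$ and that the generic point of the line $qp_a$ pass the first $t$ tests of goodness is an open condition on $\M$. So is the requirement $f_{ab}(q)\ne0$.

A general tangent plane of a smooth cubic surface section of $Q$ cuts out an irreducible nodal cubic. Placing all the centers on this curve, we see from Lemma \ref{lem_plane} that these open sets are non-empty. The fibers of $\M\to Q^k$ are the sets $\Gamma_a\cap\Gamma_b$. By counting dimensions, each of our open sets is dense in a very general fiber. Thus the generic point of $Z$ is good. In particular $Z\not\subset Q$, and $\dim Z=n-2$.

Let $q$ be a general point of the chosen component, and let $L\subset X$ be the proper transform of the line $qp_a$. This line meets $Q$ only at $q$ and $p_a$, and transversally at $p_a$. On it, $f$ vanishes at $q$ to order two, $u_a$ and $u_b$ vanish at $q$ to order one, and the other $u_l$ do not vanish at $q$. So $L$ has intersection number $1$ with $H,E_a,F_a,F_b$ and $0$ with the other basis classes, as in \cite[Section 4.2]{Kuz22}. Hence
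\[
\nu_a\cdot L=-1,\qquad \nu_b\cdot L=1,\qquad \nu_l\cdot L=2\quad(l\ne a,b).
\]
By Lemma \ref{lem_type} we have $(\varphi^{-m})^*H=\sigma_a^*D$, where $D=H+\sum\alpha_j\nu_j$ has type $b$. Then
\[
(\varphi^{-m})^*H\cdot L=D\cdot L-\rho_a(D)=\alpha_a-\alpha_b<0 .
\]
So $L$ lies in the base locus of the linear system which defines $\varphi^{-m}\colon X\dashrightarrow\p^n$. Since $X\to\p^n$ is an isomorphism outside $Q$, the indeterminacy locus of $\varphi^{-m}$ on $\p^n$ contains $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm_main}(2)}]
There are countably many words, so we may treat one at a time. Let $\eta_0$ be the generic point of $Z$. Since it is good, the points $\eta_m=\varphi^m(\eta_0)$, $m\geqslant0$, are defined, and $\varphi$ is a local isomorphism at each of them. They are pairwise distinct, since otherwise some $\varphi^{-m}$ would be regular at $\eta_0$. By Lemmas \ref{lem_dense} and \ref{lem_cone} it remains to show that they are Zariski dense.

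Suppose not. The closures of the sets $\{\eta_j\mid j\geqslant m\}$ stabilize to a closed set $T\ne\p^n$. Each component of $T$ is the closure of infinitely many $\eta_j$, so it is a hypersurface, and $\varphi$ permutes these components. Pulling back by a local isomorphism $\varphi^m$, we find that $Z$ lies in a periodic hypersurface $S$. As $Z\not\subset Q$, Corollary \ref{cor_periodic} shows that $S$ is a cone whose vertex contains the plane $\Lambda$ spanned by $p_a$, $p_b$ and a third center.

By Lemma \ref{lem_basic}(2) the curve $Q\cap\Lambda$ is smooth and the line $p_ap_b$ is not tangent to it. So $\Gamma_a\cap\Gamma_b$ does not meet $\Lambda$. Each of its components has dimension $n-3$, and is therefore mapped onto $\p^{n-3}$ by the projection from $\Lambda$. Such a component cannot lie in $S$; for $n=3$ this is because $S=\Lambda$. This contradicts $Z\subset S$.
\end{proof}

\section{Example of a regularizable group}\label{sect_example}

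Let $Q=\{x_0^3+\dots+x_n^3=0\}$, and let $p_1,p_2,p_3$ be its three points on the line $x_2=\dots=x_n=0$. Property (1) of Condition \ref{cond} holds. Property (2) fails by Lemma \ref{lem_basic}(2).

Put $B=\{t^3=x_2^3+\dots+x_n^3\}\subset\p^{n-1}$. The substitution $x_0=ty_0$, $x_1=ty_1$ identifies $\p^n$ birationally with $(\p^2\times B)/\mu_3$, where a cube root of unity $\omega$ acts by $(y,t)\mapsto(\omega^{-1}y,\omega t)$. The involutions $\sigma_i$ act only on the first factor. There they are the involutions associated with the points at infinity of the smooth cubic $y_0^3+y_1^3+1=0$, and they commute with $\mu_3$.

By \cite{Bla08} and \cite[Section 3]{Bla13}, these plane involutions lift to automorphisms of the surface $S$ obtained by blowing up all their base points, including the infinitely near ones. Formula \eqref{eq_action} holds on $S$, with $F_i$ the sum of the classes over the four simple base points of $\sigma_i$. The action of $\mu_3$ also lifts to $S$. Hence the whole group $G$ acts by automorphisms on the projective variety $(S\times B)/\mu_3$, although $\lambda_1(\sigma_3\circ\sigma_2\circ\sigma_1)=9+4\sqrt5>1$.

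\end{document}
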